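# NON-UNISTOCHASTIC MATRICES AT THE CENTER OF BIRKHOFF'S POLYTOPE, N = 4

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bengtsson, Ericsson, Kuś, Tadej and Życzkowski proved that for $N=4$ the van der Waerden matrix is a limit of bistochastic matrices that are not unistochastic, and that over this matrix the tangent space of $U(4)$ is mapped into one of nine hyperplanes. We give a short proof of both statements. The first takes two paragraphs and rests on two elementary facts about points on a circle. By a separate argument we show that sixteen of the open hyperoctants cut out by the hyperplanes contain no unistochastic matrix at all, which answers a question those authors left open.

## 1. Introduction

We begin with the terminology. An $N\times N$ matrix with non-negative entries is bistochastic if each row and each column sums to one. Such matrices form Birkhoff's polytope $\mathcal B_N$, whose center is the van der Waerden matrix $B_\star$ with all entries $1/N$. Every unitary matrix $U$ gives a point of the polytope through

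$$B_{kl}=|U_{kl}|^2 , \tag{1}$$

and the points obtained in this way are called unistochastic. A unitary matrix that gives $B_\star$ is a complex Hadamard matrix. Multiplying rows and columns of $U$ by phases does not change $B$, so we may always dephase $U$, making its first row and column real and non-negative.

Two questions can be asked about the map (1) at the center:

**I**: Are all bistochastic matrices close to $B_\star$ unistochastic?

**II**: In which directions does $B$ move, to first order, when a complex Hadamard matrix is perturbed?

Unistochastic matrices are of interest in particle physics, where the moduli of a unitary mixing matrix are measured [2, 3], and in the quantization of Markov processes on graphs [4]. For $N=3$ there is a simple criterion for unistochasticity [2, 5], and the answer to question **I** is yes.

For $N=4$ both questions are answered by Theorem 4 of Bengtsson, Ericsson, Kuś, Tadej and Życzkowski [1], and the answer to question **I** is no. They choose a ray from $B_\star$ and write three orthogonality relations for six phases. They then form three cubic equations, combine them, factorize the result (for which they suggest computer algebra), and go through the cases. The answer to question **II** is reported as the outcome of a calculation. Later papers [6, 7] quote the theorem from [1], and we know of no other proof.

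We keep the ray of ref. [1] but do not solve for the phases. The new observation comes from using row and column orthogonality together: the rows of a certain $3\times3$ block must be rearrangements of one another. A contradiction follows at once.

Section 2 fixes the notation. Section 3 contains the whole proof of the theorem and assumes no earlier result on unistochastic or Hadamard matrices. Section 4, which is not needed for that proof, passes from the ray to the hyperoctant around it. Our conclusions are in section 5, and a supplement on tangent spaces is in the appendix.

## 2. Birkhoff's polytope

From now on $N=4$, and rows and columns are numbered from 0 to 3. For $i,j\in\{1,2,3\}$ put

$$X_{ij}=B_{00}+B_{0j}+B_{i0}+B_{ij}-1 . \tag{2}$$

The equations $X_{ij}=0$ define the nine hyperplanes of ref. [1]. Let $\epsilon_i$ be the vector with $+1$ in places $0$ and $i$ and $-1$ in the other two places. The matrices $n_{ij}=\frac14\epsilon_i\epsilon_j^T$ are orthonormal, and every bistochastic matrix can be written as $B=B_\star+\sum X_{ij}n_{ij}$. Thus the hyperplanes are mutually orthogonal, and permutations of rows and columns permute them.

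Setting all the $X_{ij}$ equal to $t$ gives

$$B(t)=\frac14\begin{bmatrix}1+9t&1-3t&1-3t&1-3t\\ 1-3t&1+t&1+t&1+t\\ 1-3t&1+t&1+t&1+t\\ 1-3t&1+t&1+t&1+t\end{bmatrix},\qquad -\frac19\le t\le\frac13 . \tag{3}$$

These matrices are bistochastic, and $B(0)=B_\star$.

## 3. The unistochastic subset, near the center

We use two classical facts about the circle. A chord that is not a diameter is determined by its midpoint, and three distinct points are never collinear.

**Lemma 1**: Let $x,y,z,w$ be complex numbers of modulus one.

(a) If $x+y=z+w\neq0$, then $(z,w)$ is a rearrangement of $(x,y)$.

(b) If $x,y,z$ are distinct, then $x\bar y+y\bar z+z\bar x$ is not real.

For (a), note that $xy=(x+y)/\overline{(x+y)}$, so the two pairs have the same sum and the same product. In (b), the imaginary part equals $\mathrm{Im}\,[(x-z)\overline{(y-z)}]$, which vanishes only if the three points are collinear.

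Let us take question **I** first. Suppose that $B(t)$ is unistochastic for some $t<0$. Put $a=\sqrt{1+9t}$, $b=\sqrt{1-3t}$ and $c=\sqrt{1+t}$, so that $0\le a<c<b$. A dephased unitary matrix over $B(t)$ has the form

$$U=\frac12\begin{bmatrix}a&b&b&b\\ b&cZ_{11}&cZ_{12}&cZ_{13}\\ b&cZ_{21}&cZ_{22}&cZ_{23}\\ b&cZ_{31}&cZ_{32}&cZ_{33}\end{bmatrix},\qquad |Z_{ij}|=1 . \tag{4}$$

Orthogonality to row 0 and to column 0 says that every row and every column of $Z$ sums to $-a/c$. Row $i$ and column $j$ of $Z$ share the entry $Z_{ij}$. Their remaining pairs of entries therefore have the same sum, $-a/c-Z_{ij}$, which is not zero because $a<c$. By Lemma 1(a), every row of $Z$ is a rearrangement of every column. In particular, *the second row of $Z$ is a rearrangement of the first*.

Orthogonality of rows 1 and 2 of $U$ reads

$$Z_{11}\bar Z_{21}+Z_{12}\bar Z_{22}+Z_{13}\bar Z_{23}=-b^2/c^2<-1 . \tag{5}$$

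If one term were equal to 1, the real part of the sum would be at least $-1$. So the two rows of $Z$ agree in no position, and the rearrangement must be a cyclic shift. Writing the first row as $(x,y,z)$, the second is $(y,z,x)$ or $(z,x,y)$, and $x,y,z$ are distinct. The left side of (5) is then $x\bar y+y\bar z+z\bar x$ or its conjugate, which is not real by Lemma 1(b). This contradiction shows that $B(t)$ is not unistochastic for any $t<0$.

We turn to question **II**. For any unitary $U$ consider two minors taken from rows $0$ and $i$,

$$\alpha_{ij}=U_{00}U_{ij}-U_{0j}U_{i0},\qquad \beta_{ij}=U_{0k}U_{il}-U_{0l}U_{ik},$$

where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Let $u,v\in\mathbb C^2$ be the parts of these two rows in columns $0$ and $j$. Since the full rows are orthonormal, the Gram determinants are

$$|\alpha_{ij}|^2=|u|^2|v|^2-|\langle u,v\rangle|^2,\qquad |\beta_{ij}|^2=(1-|u|^2)(1-|v|^2)-|\langle u,v\rangle|^2 .$$

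Their difference is $|u|^2+|v|^2-1$, that is,

$$X_{ij}=|\alpha_{ij}|^2-|\beta_{ij}|^2 . \tag{6}$$

Now let $H$ be a complex Hadamard matrix. We may dephase it, since this does not change the moduli of the minors. It then has the form (4) with $a=b=c=1$, and we claim that some $Z_{ij}$ equals 1. This is part of Hadamard's classification [8] (see also [9]), and the classical argument is short.

By Lemma 1(a), four unit numbers with sum zero form two opposite pairs. Hence each row and each column of $Z$ consists of $-1$ and an opposite pair. If no entry equals 1, then $-1$ occurs exactly once in each row and column, and after a permutation of columns

$$Z=\begin{bmatrix}-1&w&-w\\ -w&-1&w\\ w&-w&-1\end{bmatrix}.$$

Orthogonality of rows 1 and 2 of $H$ gives $\bar w-w=0$. So $w=\pm1$, and an entry equals 1 after all.

Choose $i,j$ with $Z_{ij}=1$. Row $i$ of $2H$ sums to zero, so its entries in columns $k$ and $l$ are both $-1$. Therefore $\alpha_{ij}=\beta_{ij}=0$ at $H$. Along any smooth curve $U(s)$ of unitary matrices with $U(0)=H$ both minors are $O(s)$, and (6) gives $X_{ij}=O(s^2)$. The image of the curve is thus tangent to the hyperplane $X_{ij}=0$. This completes the proof of Theorem 4 of ref. [1]:

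**Theorem 1**: The matrix $B(t)$ is not unistochastic for $-\frac19\le t<0$, so every neighbourhood of $B_\star$ in $\mathcal B_4$ contains matrices that are not unistochastic. At every complex Hadamard matrix, the differential of the map $U(4)\to\mathcal B_4$ sends the tangent space into one of the nine orthogonal hyperplanes.

The other half of the line (3) is unistochastic, as was also shown in ref. [1]. For $0\le t\le\frac13$ we have $1\le a/c\le\sqrt3$, so there are unit numbers $x,y$ with $x+2y=-a/c$. Let $Z$ have $x$ on the diagonal and $y$ elsewhere. Any two of its rows have inner product $1+2\,\mathrm{Re}\,x\bar y=\frac12(a^2/c^2-3)=-b^2/c^2$, so (4) is unitary.

## 4. The unistochastic subset, in the hyperoctants

The nine hyperplanes divide the space into $2^9$ open hyperoctants. The ray just studied is the axis of the one in which all $X_{ij}$ are negative. Permuting rows and columns gives sixteen such hyperoctants, called type $\mathrm I_-$ in ref. [1], where it is left open whether they contain any unistochastic matrices. To decide this we need a fact about real $2\times2$ matrices.

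**Lemma 2**: Let $G_1,G_2,G_3$ be real $2\times2$ matrices of positive determinant, such that $G_k^{-1}G_j$ has two distinct positive eigenvalues whenever $j\ne k$. Then $G_1S_1+G_2S_2+G_3S_3\ne0$ for all real symmetric positive definite $S_1,S_2,S_3$.

Suppose that the sum vanishes. Moving positive factors into the $S_j$, we may assume $\det G_j=1$. Then $\tau_{jk}=\mathrm{Tr}\,G_k^{-1}G_j$ is symmetric in its indices, and we number the matrices so that $\tau_{12}\ge\tau_{13},\tau_{23}$. Multiplying on the left by $G_3^{-1}$, we may also assume $G_3=I$. For $j=1,2$ the eigenvalues of $G_j$ are now $e^{\pm\theta_j}$ with $\theta_j>0$, and

$$G_j=e^{-\theta_j}I+2\sinh\theta_j\,P_j,\qquad G_j^{-1}=e^{\theta_j}I-2\sinh\theta_j\,P_j ,$$

where $P_j$ is an idempotent of rank one. It follows that

$$\tau_{12}=2\cosh(\theta_1-\theta_2)+4\sinh\theta_1\sinh\theta_2\,(1-\mathrm{Tr}\,P_1P_2).$$

Since $\tau_{12}\ge2\cosh\max(\theta_1,\theta_2)>2\cosh(\theta_1-\theta_2)$, we obtain $\mathrm{Tr}\,P_1P_2<1$.

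In particular the ranges of $P_1$ and $P_2$ differ, since otherwise $P_1P_2=P_2$. After a change of basis $G_j\to WG_jW^{-1}$, $S_j\to WS_jW^T$, the ranges are spanned by the standard vectors $e_1$ and $e_2$. Then $P_j=e_jw_j^T$ with $w_1=(1,p)^T$, $w_2=(q,1)^T$, and $pq=\mathrm{Tr}\,P_1P_2<1$. The vanishing of the sum becomes

$$S=-2\sinh\theta_1\,e_1w_1^TS_1-2\sinh\theta_2\,e_2w_2^TS_2 ,$$

where $S=e^{-\theta_1}S_1+e^{-\theta_2}S_2+S_3$ is positive definite. Hence $e_j^TSw_j=-2\sinh\theta_j\,w_j^TS_jw_j<0$ for $j=1,2$. In terms of the entries of $S$,

$$0<S_{11}<-pS_{12},\qquad 0<S_{22}<-qS_{12}.$$

Multiplying gives $S_{11}S_{22}<pq\,S_{12}^2\le S_{12}^2$, which is impossible for a positive definite matrix. This proves the lemma. (The last step adapts the familiar criterion for diagonal stability of a $2\times2$ matrix.)

The link with unitary matrices is the classical homomorphism $SU(4)\to SO(6)$. We use two standard facts about a unitary matrix of determinant one [10, section 0.8]. Its $2\times2$ minors form a unitary matrix of determinant one. And by Jacobi's theorem each of its minors, of any size, is the complex conjugate of the corresponding signed complementary minor.

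Given $U$, multiply it by a phase so that $\det U=1$, and order the pairs of indices as $01,02,03,23,31,12$. The permutations $0123$, $0231$ and $0312$ are even, so the matrix of $2\times2$ minors is

$$\begin{bmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{bmatrix}.$$

This is the real linear map $v\mapsto\alpha v+\beta\bar v$ of $\mathbb C^3$, written in the coordinates $(v,\bar v)$. In real coordinates it is therefore a matrix $O\in SO(6)$, made of nine $2\times2$ blocks $O_{ij}$ that act on $\mathbb C$ as $z\mapsto\alpha_{ij}z+\beta_{ij}\bar z$. By (6),

$$\det O_{ij}=|\alpha_{ij}|^2-|\beta_{ij}|^2=X_{ij}.$$

Suppose that all nine $X_{ij}$ are negative. Put $G_j=O_{1j}O_{2j}^{-1}$ and $S_j=O_{2j}O_{2j}^T$. Then $\det G_j>0$, each $S_j$ is positive definite, and orthogonality of the first two block rows of $O$ says that $\sum_jG_jS_j=0$. For $\{j,k,l\}=\{1,2,3\}$, Jacobi's theorem applied to $O$ gives

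$$X_{3l}=\det\begin{bmatrix}O_{1j}&O_{1k}\\ O_{2j}&O_{2k}\end{bmatrix}=\det\begin{bmatrix}G_j&G_k\\ I&I\end{bmatrix}X_{2j}X_{2k}=\det(G_j-G_k)\,X_{2j}X_{2k}.$$

No sign appears, because permuting blocks of size two is an even permutation. Thus $\det(G_j-G_k)<0$. The characteristic polynomial of $G_k^{-1}G_j$ is positive at 0 and negative at 1, so it has two distinct positive roots. This contradicts Lemma 2, and we arrive at

**Theorem 2**: Every unistochastic $4\times4$ matrix has $X_{ij}\ge0$ for some $i,j$. Hence the sixteen open hyperoctants of type $\mathrm I_-$ contain no unistochastic matrices.

## 5. Conclusions

The absence of a unistochastic ball for $N=4$ has an elementary explanation. On the ray (3), equal row and column sums make two rows of phases rearrangements of each other, and such rows cannot have a real inner product below $-1$. The alignment of the tangent space is explained by eq. (6), since at a complex Hadamard matrix both minors vanish for some $i,j$. Together these observations give Theorem 1.

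Theorem 2 takes a longer argument and says more. It implies that non-unistochastic matrices fill at least $16/2^9=1/32$ of the volume of every ball in $\mathcal B_4$ centered at $B_\star$. We have not addressed the question whether the unistochastic set is star shaped [1, 6].

## Appendix: The image of the tangent space

For a real Hadamard matrix the image of the tangent space has dimension at most six [1], so "into" cannot be replaced by "onto" in Theorem 1. Here we check that the image is the whole hyperplane whenever the dephased matrix $H$ is not real. The linear system below is the one that defines the defect of a unitary matrix [11].

By section 3 we may permute rows and columns so that $Z_{11}=1$. Orthogonality then forces the rows of $2H$ to be

$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,w,-w),\quad(1,-1,-w,w),$$

with $w$ not real. Let $R$ be a real matrix with zero row and column sums that is orthogonal to the image. Along the curve $e^{ish}H$, with $h$ Hermitian, the derivative of $\sum R_{kl}B_{kl}$ at $s=0$ is $-2\,\mathrm{Im}\,\mathrm{Tr}\,hM$, where $M_{mk}=\sum_lR_{kl}H_{ml}\bar H_{kl}$. This vanishes for all $h$, so $M$ is Hermitian:

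$$\sum_l(R_{kl}-R_{ml})H_{ml}\bar H_{kl}=0\qquad\text{for all }k,m . \tag{7}$$

Take $k\in\{0,1\}$ and $m\in\{2,3\}$, and put $d_l=R_{kl}-R_{ml}$. Then (7) reads $d_0-d_1\pm w(d_2-d_3)=0$, so $d_0=d_1$ and $d_2=d_3$. As $\sum d_l=0$, the vector $d$ is a multiple of $\epsilon_1$.

All rows of $R$ therefore differ by multiples of $\epsilon_1$. Since the rows add up to zero, row $k$ equals $r_k\epsilon_1$ with $\sum r_k=0$. Finally, (7) for $(k,m)=(0,1)$ and $(2,3)$ gives $r_0=r_1$ and $r_2=r_3$. So $R$ is a multiple of $n_{11}$, and the image is the whole hyperplane $X_{11}=0$.
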